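# Three Confounders but Not Four: The Asymptotic Level of the Nearest Neighbor Permutation Test for Conditional Independence

Claude

*Autonomous unpublished manuscript*

## Abstract

Can a test of conditional independence be calibrated by exchanging observations between nearest neighbors? If so, on how many variables may one condition?

We answer these questions for the CMIknn test of Runge (2018), with the number of neighbors in the test statistic proportional to the sample size, as recommended there. The surrogate samples of this test are dependent and are not permutations of the data, so exchangeability arguments do not apply. We linearize the statistic around the population neighbor radii and apply two Hoeffding decompositions. With at most three conditioning variables, this gives the joint limit law of the differences between the statistic and its surrogates. If the resampling neighborhoods grow slowly, the level is asymptotically exact under every smooth non-degenerate null. With four or more conditioning variables, there are real analytic nulls whose asymptotic rejection probability is arbitrarily close to one, and from five variables on it equals one. In every dimension, there are also fixed alternatives against which the power tends to zero.

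## 1 Introduction

Deciding whether $X$ and $Y$ are independent given $Z$ is the basic step of constraint-based causal discovery. For continuous data with nonlinear relations, a standard tool is the CMIknn test of Runge (2018). It has two ingredients:

1. a nearest neighbor estimator of conditional mutual information (Kraskov et al., 2004; Frenzel and Pompe, 2007);
2. a reference distribution, generated by giving each observation the $X$-value of an observation with a nearby $Z$-value.

The test was justified by simulations, and its distribution theory was left open. A recent survey still describes the null distribution as intractable (Averin et al., 2026). This paper determines for which dimensions of $Z$ the test keeps its level.

### 1.1 CMIknn as a Fixed-Mass Nearest Neighbor Procedure

Let $W_i=(X_i,Y_i,Z_i)$, $1\le i\le n$, be i.i.d. with law $P$ on $\mathcal W=[0,1]^{d_x}\times[0,1]^{d_y}\times[0,1]^{d}$. All distances are in the maximum norm. For a group of coordinates $S\in\{xyz,xz,yz,z\}$, put
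$$B_S(w,r)=\{w'\in\mathcal W:\|w'_S-w_S\|<r\}.$$
Let $\varepsilon_i$ be the distance from $W_i$ to the $k$-th nearest of the other points, and let $k_{S,i}=\#\{j:W_j\in B_S(W_i,\varepsilon_i)\}$. With $\psi$ the digamma function, the test statistic is
$$T=\psi(k)+\frac1n\sum_{i=1}^n\big[\psi(k_{z,i})-\psi(k_{xz,i})-\psi(k_{yz,i})\big].$$

Surrogate samples depend on a second integer $K\ge2$ and are produced as follows.

- Each $i$ receives the list $\mathcal N_i$ of the $K$ indices whose $Z$-values are nearest to $Z_i$, including $i$. The lists are shuffled independently.
- The indices are visited in uniformly random order. Index $i$ takes as its *donor* $J_i$ the first entry of its list that has not yet been used. If all entries have been used, it takes the last one.

The surrogate sample is $(X_{J_i},Y_i,Z_i)_{i\le n}$. Running this *donor scheme* $M$ times gives donors $J_i^b$ and surrogate statistics $T_b$, $1\le b\le M$. For a level $\alpha\in\{\frac1{M+1},\dots,\frac M{M+1}\}$, the test rejects if
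$$\hat p=\frac{1+\#\{b:T_b\ge T\}}{M+1}\le\alpha .$$

Runge (2018) recommends a small $K$ and $k\approx mn$ with $m$ between $0.1$ and $0.2$. Thus $T$ averages a function of neighborhoods of fixed mass $m$, centered at the same points that determine them.

Proksch et al. (2024) met this kind of non-local dependence in estimating the density of the Distance-to-Measure signature. They linearize around the population radius, write the first order error as a $U$-statistic, and apply a Hoeffding decomposition, controlling thin neighborhoods of level sets by the co-area formula. We adopt their strategy. The additional work lies in making it apply to surrogate samples, which are neither independent nor distributed according to $P$.

### 1.2 Main Results

Let $k=mn+O(1)$ and $\log K=o(\log n)$. If $d\le3$ and $K\to\infty$, then under a smooth null
$$\sqrt n\,(T-T_b)_{b\le M}\Rightarrow\sigma_{XY}\,(\zeta_0-\zeta_b)_{b\le M},$$
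where $\zeta_0,\dots,\zeta_M$ are independent standard normal variables (Theorem 6). For fixed $K$, the covariance is modified by four constants that depend only on $K$ and $d$. If $d\ge4$, a bias of order at least $(K/n)^{2/d}$ can separate $T$ from its surrogates (Theorem 7).

Consequently, for $K\to\infty$, *the test has asymptotic level $\alpha$ under all smooth non-degenerate nulls if and only if $d\le3$*. The failure for $d\ge4$ also occurs for every fixed $K$ (Corollary 8). Finally, the test is not consistent in any dimension (Proposition 9).

### 1.3 Application

Causal discovery algorithms delete an edge when they find a conditioning set for which the test accepts. Our results justify this use of CMIknn for sets of up to three variables. If five variables are needed to separate $X$ from $Y$, the test on that set can reject with probability tending to one. The standardized bias grows slowly, like $n^{1/10}$ for $d=5$ and fixed $K$, so this is compatible with good calibration at moderate sample sizes.

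### 1.4 Related Work

The closest result is that of Kim et al. (2022). They permute uniformly within bins of diameter $\ell$ and use statistics that see only the bin of $Z$. Under smoothness conditions, they bound the excess level by a multiple of $\sqrt n\,\ell^2$. With $\ell\approx n^{-1/d}$, this suggests that dimension four is critical. Their argument uses the group structure of the permutations, and it covers neither the donor scheme nor $T$. Bias of order $n^{-2/d}$ is also familiar from matching estimators (Abadie and Imbens, 2006).

Nearest neighbor resampling is studied by Sen et al. (2017) and Li et al. (2023) through total variation bounds for a resampled observation. Huegle et al. (2023) state validity results for a variant of CMIknn for mixed data. To our knowledge, none of these works gives a limit law for the surrogates or a dimension threshold. In our setting a single surrogate observation is close to $P$ in every dimension, so such closeness alone does not imply level control.

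The underlying mutual information estimator is analyzed for fixed $k$ by Gao et al. (2018), Zhao and Lai (2020) and Gorle and Weissman (2026).

Shah and Peters (2020) show that no test with nontrivial power is valid uniformly over all continuous nulls. Our counterexample borrows their idea of hiding dependence in fine variation with respect to $Z$, but the failure here occurs at a fixed analytic null.

### 1.5 Organization of the Paper

Section 2 contains the assumptions, two examples and the limit theorems. Section 3 draws the conclusions for level and power. The longer proofs are in Appendices A–D.

### 1.6 Notation

We write $D=d_x+d_y+d$, and $z^{(1)}$ for the first coordinate of $z$. A *box* is a product of intervals in $\mathcal W$, possibly degenerate. Constants $c,C>0$ may change from line to line and never depend on $n$ or $K$. The symbol $n^{o(1)}$ stands for a deterministic factor that is $O(n^\epsilon)$ for every $\epsilon>0$. The displacement of index $i$ and the usage count of index $j$ are
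$$\Delta_i^b=Z_{J_i^b}-Z_i,\qquad N_j^b=\#\{i:J_i^b=j\}.$$
We drop $b$ when only one run is involved.

## 2 Distributional Limits

### 2.1 Setting and Assumptions

**Setting 1.** The mass $m\in(0,1)$ and the number $M$ are fixed, and $k=mn+O(1)$. The sequence $K=K_n\ge2$ satisfies $\log K=o(\log n)$. We put $\delta=(K/n)^{1/d}$.

**Condition 2.** The law $P$ has density $f(z)p(x|z)q(y|z)$, where $f,p,q$ are positive and Lipschitz on the closed cubes. The gradient $\nabla_zp(x|z)$ exists and is Lipschitz in $z$, uniformly in $x$.

#### 2.1.1 Regularity of the Population Quantities

Let $P$ have a Lipschitz density with values in $[c_1,c_2]\subset(0,\infty)$. Put $F_S(w,r)=P(B_S(w,r))$, and let $F_S'$ be its right derivative in $r$. We omit the index $S=xyz$. Let $r(w)$ solve $F(w,r)=m$; an omitted radius always means $r(w)$.

With signs $e_{xyz}=e_z=1$ and $e_{xz}=e_{yz}=-1$, define
$$L(w)=\sum_Se_S\log F_S(w),\qquad \Lambda(w)=\sum_Se_S\frac{F_S'(w)}{F_S(w)},\qquad I_m(P)=\int L\,dP,$$
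$$h(w,w')=\sum_Se_S\frac{\mathbf 1\{w'\in B_S(w)\}}{F_S(w)}-\frac{\Lambda(w)}{F'(w)}\mathbf 1\{w'\in B(w)\},$$
$$\varphi(w')=L(w')+\int h(w,w')\,dP(w).$$
The number $I_m(P)$ is the population version of $T$. Up to centering, $\varphi$ is its influence function.

**Lemma 3.**

1. $F_S'\le C$, and $F'\ge c_1F/c_2$ wherever $F<1$. The function $F_S'(w,\cdot)$ is $C$-Lipschitz on every interval that avoids the points $w_l$ and $1-w_l$, $l\le D$.
2. The radius $r(w)$ is unique and lies in $[c,1)$. The functions $r$ and $L$ are Lipschitz. The functions $h$ and $\varphi$ are bounded in terms of $m,D,c_1,c_2$ alone.
3. The set $E_\eta$ of all $w$ such that $r(w)$ is within $\eta$ of some $w_l$ or $1-w_l$ has volume at most $C\eta$.
4. For $\eta\le1$ there is a function $\mathrm{osc}_\eta\le C$ with $\int\mathrm{osc}_\eta(z)\,dz\le C\eta$ such that $|\varphi(x,y,z')-\varphi(x,y,z)|\le\mathrm{osc}_\eta(z)$ whenever $\|z'-z\|\le\eta$.

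The proof is in Appendix A.

#### 2.1.2 Non-Degeneracy

Under Condition 2, the Hoeffding decomposition of $\varphi$ given $Z$ is
$$\varphi(x,y,z)=\varphi_0(z)+\varphi_X(x,z)+\varphi_Y(y,z)+\varphi_{XY}(x,y,z).\tag{1}$$
Here $\varphi_0=\iint\varphi\,pq\,dx\,dy$, $\varphi_X=\int\varphi\,q\,dy-\varphi_0$ and $\varphi_Y=\int\varphi\,p\,dx-\varphi_0$. Put $\sigma_X^2=\mathbb E\varphi_X^2$ and $\sigma_{XY}^2=\mathbb E\varphi_{XY}^2$.

We call $P$ *non-degenerate* if $\sigma_{XY}>0$. Equivalently, $\varphi$ is not almost everywhere the sum of a function of $(x,z)$ and a function of $(y,z)$.

#### 2.1.3 Constants of the Donor Scheme

Fix $K$. Run the scheme twice, independently, on the configuration formed by the origin and a unit rate Poisson process in $[-t,t]^d$. On a configuration with fewer than $K$ points, every point is taken to be its own donor. Let $J,J'$ be the two donors of the origin and $N,N'$ its two usage counts. Define
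$$\kappa_1=\lim\mathbb P(J=0),\qquad\kappa_2=\lim\mathbb P(J=J'),$$
$$\kappa_3=\lim\mathbb E(N-1)^2,\qquad\kappa_4=\lim\mathbb E(N-1)(N'-1),$$
as $t\to\infty$. Appendix D shows that these limits exist, that $\kappa_1<1$, and that all four tend to zero as $K\to\infty$.

### 2.2 Examples

The claims in both examples are proved in Appendix B.

**Example 4.** If Condition 2 holds and $X$ is independent of $(Y,Z)$, then $I_m(P)=0$ and $P$ is non-degenerate, for every $m$ and all dimensions.

**Example 5.** Let $\varphi^{\mathrm u}$ be the function $\varphi$ of the uniform distribution on $\mathcal W$. There are polynomials $g_1(x)$ and $g_2(y,z)$, bounded by $1/2$ in absolute value, with
$$\int g_1\,dx=0,\qquad\int g_2\,dy\equiv0,\qquad\Gamma:=\int\varphi^{\mathrm u}g_1g_2\,dw>0.$$
For $\theta\in[0,1]$ and $\omega\in2\pi\mathbb N$, let $P_{\theta,\omega}$ be the real analytic null given by
$$f=1,\qquad p(x|z)=1+\theta g_1(x)\cos(\omega z^{(1)}),\qquad q(y|z)=1+g_2(y,z)\cos(\omega z^{(1)}).$$
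There are $\theta_0,\omega_0>0$ such that, for all $\theta\le\theta_0$ and $\omega\ge\omega_0$, the law $P_{\theta,\omega}$ is non-degenerate and its function $\varphi$ satisfies
$$\Gamma_{\theta,\omega}:=\int\varphi(w)\,g_1(x)\,q(y|z)\cos(\omega z^{(1)})\,dw\ge\Gamma/4.\tag{2}$$

### 2.3 Theoretical Results

**Theorem 6.** *Assume Setting 1 and Condition 2, and let $d\le3$. If $K$ is fixed, then $\sqrt n(T-T_b)_{b\le M}$ converges in distribution to a centered Gaussian vector $(G_b)_{b\le M}$ with*
$$\operatorname{Var}G_b=2(1-\kappa_1)\sigma_{XY}^2+\kappa_3\sigma_X^2,$$
$$\operatorname{Cov}(G_b,G_{b'})=(1-2\kappa_1+\kappa_2)\sigma_{XY}^2+\kappa_4\sigma_X^2\qquad(b\ne b').$$
*If $K\to\infty$, the same holds with $\kappa_1=\dots=\kappa_4=0$.*

Donors lie at distance of order $\delta$. The linear effect of this displacement cancels by symmetry, but the quadratic effect remains. It is negligible compared with $n^{-1/2}$ only for $d\le3$.

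**Theorem 7.** *Assume Setting 1, let $d\ge4$, and let $P=P_{\theta,\omega}$ with $0<\theta\le\theta_0$ and $\omega\ge\omega_0$. Then*
$$T-T_b=c_n\,\theta\omega^2\delta^2\,(1+o_P(1))+n^{-1/2}\xi_{n,b},$$
*where $c_n$ is deterministic, $\liminf c_n\ge c$ and $\mathbb E\xi_{n,b}^2\le C$. The constants $c,C$ do not depend on $\theta$ or $\omega$.*

Both theorems are proved in Appendix C.

## 3 Level and Power of the Test

**Corollary 8.** *Assume Setting 1.*

1. *Let $d\le3$ and $K\to\infty$. Then $\mathbb P(\hat p\le\alpha)\to\alpha$ for every non-degenerate $P$ satisfying Condition 2.*
2. *Let $d\le3$ and let $K$ be fixed. For such $P$, let $\rho$ be the ratio of the covariance to the variance in Theorem 6. Then*
$$\mathbb P(\hat p\le\alpha)\to\mathbb P\Big(\#\{b:\sqrt{1-\rho}\,\zeta_b\ge\sqrt\rho\,\zeta_0\}<\alpha(M+1)\Big).$$
*This limit tends to $\alpha$ as $K\to\infty$. For $\alpha<1/2$, the limit minus $\alpha$ has the sign of $2(\kappa_2-\kappa_1)\sigma_{XY}^2+(2\kappa_4-\kappa_3)\sigma_X^2$.*
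3. *Let $d\ge4$. For every $\epsilon>0$ there is a non-degenerate real analytic $P$ satisfying Condition 2 with $\liminf\mathbb P(\hat p\le\alpha)\ge1-\epsilon$. If $d\ge5$ or $K\to\infty$, then $\mathbb P(\hat p\le\alpha)\to1$ under this $P$.*

**Proof.** In parts 1 and 2, $\operatorname{Var}G_b>0$ because $\kappa_1<1$. The two runs in Section 2.1.3 are conditionally i.i.d., so $\kappa_2\ge\kappa_1^2$ and $\kappa_4\ge0$. Hence $\rho\ge0$, and $(G_b)$ is distributed as a multiple of $(\sqrt\rho\,\zeta_0-\sqrt{1-\rho}\,\zeta_b)$. The continuous mapping theorem gives the displayed limit. For $\rho=1/2$ it equals $\alpha$ by exchangeability. This proves part 1 and, since $\rho\to1/2$, the claim for $K\to\infty$ in part 2.

Let $g$ be the density of the $\alpha(M+1)$-th largest of $\zeta_1,\dots,\zeta_M$, and let $\Phi$ be the standard normal distribution function. The limit equals
$$\int_{-\infty}^0g(x)\,dx+\int_0^\infty\Phi\Big(-x\sqrt{(1-\rho)/\rho}\Big)\big(g(x)-g(-x)\big)\,dx.$$
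For $\alpha<1/2$ we have $g(x)>g(-x)$ for all $x>0$, so the limit is strictly increasing in $\rho$. The expression in part 2 is $(2\rho-1)\operatorname{Var}G_b$, which proves the claim about its sign.

For part 3, note that $n\delta^4=K^{4/d}n^{1-4/d}\ge1$. Theorem 7 and Chebyshev's inequality give
$$\mathbb P(T_b\ge T\text{ for some }b)\le\frac{CM}{\theta^2\omega^4\,n\delta^4}+o(1).$$
Take $\theta=\theta_0$ and $\omega$ large. If $d\ge5$ or $K\to\infty$, then $n\delta^4\to\infty$. ∎

**Proposition 9.** *Assume Setting 1, with any $d\ge1$. Let $P^\theta$ have density $1-\theta g_1(x)g_2(y,z)$. For all sufficiently small $\theta>0$, conditional independence fails under $P^\theta$, but $\mathbb P(\hat p\le\alpha)\to0$.*

The proof is in Appendix C.2.

**Remark 10 (Scope).** These are limits at a fixed $P$, for the algorithm applied to the data as given. We do not treat a preliminary rank transformation, degenerate nulls, $k=o(n)$, or polynomially growing $K$. We also do not evaluate $\kappa_1,\dots,\kappa_4$, so the sign in Corollary 8(2) is not computed for any particular $K$.

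## Appendix A. Proof of Lemma 3

1. By the co-area formula for $w'\mapsto\|w'_S-w_S\|$, the derivative $F_S'(w,r)$ is the integral of the density over those faces of $B_S(w,r)$ that have not reached $\partial\mathcal W$. This gives the upper bound. The set of such faces changes only at $r=w_l$ and $r=1-w_l$, which gives the Lipschitz property. If $F<1$, there is at least one such face, and its area is at least $\operatorname{vol}B(w,r)\ge F/c_2$.

2. Uniqueness follows from part 1. The range of $r$ follows from $F(w,r)\le c_2(2r)^D$ and $F(w,1)=1$. The inclusion $B(w,r)\subset B(w',r+\|w-w'\|)$ shows that $r$ is 1-Lipschitz. The other claims follow because $F_S$ is Lipschitz in $(w,r)$, $F_S(w)\ge m$ and $F'(w)\ge c_1m/c_2$.

3. Fix all coordinates except the $l$-th, and let $w(t)$ have $l$-th coordinate $t$. The boxes $B(w(t),t)$ increase with $t$, and each of their interior faces moves outward at speed at least one. As in part 1, $H(t)=F(w(t),t)$ satisfies $H'\ge c_1H/c_2$ while $H<1$. If $|r(w(t))-t|\le\eta$, then $|H(t)-m|\le C\eta$. For small $\eta$, this confines $t$ to an interval of length $C\eta$. Integrate over the other coordinates, and treat $1-w_l$ by reflection.

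4. Replacing $z$ by $z'$ changes $h(w,(x,y,z))$ only if $\big|\|z-w_z\|-r(w)\big|\le\eta$. We may therefore take
$$\mathrm{osc}_\eta(z)=C\eta+C\,P\big\{w:\big|\|z-w_z\|-r(w)\big|\le\eta\big\}.$$
Integrating over $z$ first gives the bound. ∎

## Appendix B. Additional Details on Examples 4 and 5

### B.1 Example 4

Independence gives $FF_z=F_{xz}F_{yz}$ at every radius, so $L=\Lambda=0$. Up to functions of $(x',z')$ or of $(y',z')$, we then have
$$m\varphi(w')=P\{w:\|w-w'\|<r(w)\}.$$
Choose $\eta>0$ with $3\eta<\min r$ and $2\eta<1-\max r$. Let all coordinates of $x',y',z'$ lie in $(0,\eta)$, and all coordinates of $x'',y''$ in $(2\eta,3\eta)$. For coordinates in this range, the constraint $|w_l-w'_l|<r(w)$ is equivalent to $w_l-r(w)<w_l'$, which is monotone in $w'_l$. Hence
$$m\big[\varphi(x'',y'',z')-\varphi(x',y'',z')-\varphi(x'',y',z')+\varphi(x',y',z')\big]\ge P(U).$$
Here $U$ is the set of $w$ with $\eta<w_l-r(w)<2\eta$ for all $x$- and $y$-coordinates, and $w_l<r(w)$ for all $z$-coordinates.

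The set $U$ is relatively open. It is nonempty, because along $w=(t\mathbf 1,t\mathbf 1,0)$ the quantity $t-r(w)$ passes continuously from a negative value to a value above $2\eta$. So $P(U)>0$. If $\sigma_{XY}$ were zero, the mixed difference would vanish almost everywhere. ∎

### B.2 Example 5

By Example 4, some monomial is not orthogonal to $\varphi^{\mathrm u}_{XY}$. Centering its $x$-factor and its $y$-factor, and adjusting sign and scale, gives $g_1$ and $g_2$.

Let $\theta\to0$ and $\omega\to\infty$ in any manner. The densities of $P_{\theta,\omega}$ lie in $[1/4,9/4]$, and by the Riemann–Lebesgue lemma they converge to $1$ weak-$*$ in $L^\infty$. Box probabilities are equi-Lipschitz in the endpoints, so they converge uniformly. By Lemma 3(1), $r$ and $L$ then converge uniformly too.

At any $(w,r)$, the values $F_S$ and $F_S'$ under $P_{\theta,\omega}$ differ from those under $P_{0,\omega}$ by factors $1+O(\theta)$. Under $P_{0,\omega}$ we have $\sum_Se_SF_S'/F_S=0$ at every radius. Thus $\Lambda=O(\theta)$, uniformly in $\omega$.

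It follows that $h$ converges boundedly and almost everywhere to the kernel of the uniform distribution. Together with the weak-$*$ convergence, this gives $\varphi\to\varphi^{\mathrm u}$ in $L^1$.

The Riemann–Lebesgue lemma now yields $\Gamma_{\theta,\omega}\to\Gamma/2$, which proves (2). Moreover, $\int\varphi\,g_1g_2\,dw\to\Gamma>0$. Since $g_1g_2$ is orthogonal to all functions of $(x,z)$ and of $(y,z)$, this proves non-degeneracy. ∎

## Appendix C. Proofs of Theorems 6 and 7 and of Proposition 9

The argument has four steps, each stated as a lemma.

- **Step 1:** Linearization around the population radii (Lemma C.1).
- **Step 2:** Verification of its hypotheses for surrogate samples (Lemma C.2).
- **Step 3:** Hoeffding decomposition of the quadratic term (Lemma C.3).
- **Step 4:** Conditional analysis of the linear term (Lemma C.4).

Let $\mathcal G$ be the $\sigma$-field generated by the $Z_i$ and the randomness of the donor scheme. Lemma D.2 provides a number $R=n^{o(1)}\delta$ and an event in $\mathcal G$, of probability tending to one, on which all $\|\Delta_i^b\|\le R$. We work on this event.

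### C.1 Auxiliary Lemmas Representing Steps 1–4

**Lemma C.1 (Step 1).** *Let $P$ have a positive Lipschitz density. There are constants $C_0,\eta_0>0$ with the following property. Let $Q$ be a probability measure on $\mathcal W$, let $\nu=Q-P$, and let $r_Q$ be measurable. Suppose that $0\le\varpi\le\eta\le\eta_0$ and that*

- *$|\nu(A)|\le\eta$ for all boxes $A$;*
- *$|\nu(A)|\le\varpi$ for all boxes of volume at most $C_0\eta$;*
- *$|Q(B(w,r_Q(w)))-m|\le\varpi$ for $Q$-almost all $w$.*

*Then*
$$\int\sum_Se_S\log Q\big(B_S(w,r_Q(w))\big)\,dQ(w)=I_m(P)+\int\varphi\,d\nu+\iint h\,d\nu\,d\nu+O\big(\eta^2+\varpi+\eta\,Q(E_{C_0\eta})\big).$$

In the next three lemmas we assume Setting 1 and Condition 2, with $d$ arbitrary. Let $Q$ be the empirical measure of a surrogate sample, or of the original sample (the case $J_i=i$).

Put $\bar Q=\mathbb E[Q|\mathcal G]$, and let $Q^0$ be this conditional expectation for the original sample. We split $\nu=Q-P$ into
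$$\nu_1=Q-\bar Q,\qquad\nu_2=\bar Q-Q^0,\qquad\nu_3=Q^0-P.$$
The measure $\bar Q$ arises from $Q^0$ by replacing $p(\cdot|Z_i)$ with $p(\cdot|Z_i+\Delta_i)$. Hence, as measures,
$$\bar Q\le CQ^0,\qquad|\nu_2|\le CR\,Q^0.\tag{3}$$
Group the observations by donor. Given $\mathcal G$, the groups are independent, and by Lemma D.1 each has at most $2^dK$ members. For every bounded $\mathcal G$-measurable function $H$ on $\mathcal W$, it follows that
$$\mathbb E\Big[\Big(\int H\,d\nu_1\Big)^2\,\Big|\,\mathcal G\Big]\le\frac{CK}n\int H^2\,dQ^0.\tag{4}$$

**Lemma C.2 (Step 2).** *Let $\gamma=1/(10d^2)$ and $\eta_n=n^{-1/2+\gamma}+\delta n^{-\gamma}$, and let $r_Q$ be the $k$-th neighbor distance at the sample points. With probability tending to one, $\sup_{A\text{ box}}|\nu_2(A)|\le\delta n^{-\gamma}$, and the hypotheses of Lemma C.1 hold with $\eta_n$ and a deterministic $\varpi_n=o(n^{-1/2}+\delta^2)$.*

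**Lemma C.3 (Step 3).** $\iint h\,d\nu\,d\nu=o_P(n^{-1/2}+\delta^2)$.

**Lemma C.4 (Step 4).** *Let*
$$V_b=\frac1n\sum_i\big[\varphi(X_i,Y_i,Z_i)-\varphi(X_{J_i^b},Y_i,Z_i)\big].$$
*Then $V_b=\beta_b+n^{-1/2}\xi_{n,b}$, where $\mathbb E\xi_{n,b}^2\le C\|\varphi\|_\infty^2$ with $C$ depending only on $d$, and*
$$\beta_b=-\frac1n\sum_i\int\varphi_X(x,Z_i)\big[p(x|Z_i+\Delta_i^b)-p(x|Z_i)\big]dx.$$
*If $K$ is fixed or $K\to\infty$, then $(\xi_{n,b})_{b\le M}$ converges in distribution to the Gaussian vector of Theorem 6.*

### C.2 Proofs of the Main Results

On the event of Lemma C.2, all neighbor counts are at least $mn/2$. Since $\psi(t)=\log t+O(1/t)$, the statistic computed from $Q$ equals the left-hand side in Lemma C.1 up to $O(\varpi_n+1/n)$.

By (3) and Lemma 3(3), $Q(E_{C_0\eta_n})=O_P(\eta_n)$. Also $\eta_n^2=o(n^{-1/2}+\delta^2)$. Subtracting the expansions for the original and the surrogate sample gives
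$$T-T_b=\beta_b+n^{-1/2}\xi_{n,b}+o_P(n^{-1/2}+\delta^2).\tag{5}$$

**Proof of Theorem 6.** By Taylor's formula,
$$\beta_b=-\frac1n\sum_iv(Z_i)\cdot\Delta_i^b+O(R^2),\qquad v(z)=\int\varphi_X(x,z)\nabla_zp(x|z)\,dx.$$
The field $v$ is bounded, so Lemma D.2(3) gives $\beta_b=O_P\big(n^{o(1)}\delta(\delta+n^{-1/2})\big)$. For $d\le3$ we have $\delta^2\le n^{-2/3+o(1)}$. Hence $\beta_b$ and the remainder in (5) are $o_P(n^{-1/2})$, and Lemma C.4 completes the proof. ∎

**Proof of Theorem 7.** Put
$$a(z)=\int\varphi_X(x,z)g_1(x)\,dx=\iint\varphi\,g_1\,q\,dx\,dy.$$
Then $\int a(z)\cos(\omega z^{(1)})\,dz=\Gamma_{\theta,\omega}$. Taylor's formula gives
$$\beta_b=\frac\theta n\sum_ia(Z_i)\Big[\omega\sin(\omega Z_i^{(1)})\,\Delta_i^{(1)}+\frac{\omega^2}2\cos(\omega Z_i^{(1)})\,(\Delta_i^{(1)})^2\Big]+O(R^3).$$
By Lemma D.2(1), we may replace $\Delta_i$ by its local version $\tilde\Delta_i$. By Lemma D.2(2), the resulting average has standard deviation at most $n^{-1/2+o(1)}R=o(n^{-1/2})$. It remains to compute its mean.

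*Linear term.* If $z^{(1)}\in[R,1-R]$, reflection in the first coordinate about $z$ shows that $\mathbb E[\tilde\Delta_1^{(1)}|Z_1=z]=0$. The other $z$ have volume $2R$ and satisfy $|\sin(\omega z^{(1)})|\le\omega R$. The linear term therefore has mean $O(R^3)$.

*Quadratic term.* For $z\in[R,1-R]^d$, the number $\lambda_n=\mathbb E[(\tilde\Delta_1^{(1)})^2|Z_1=z]$ does not depend on $z$. By symmetry of the coordinates and Lemma D.1(2), $\liminf\lambda_n/\delta^2\ge c$. The remaining $z$ contribute $O(R^3)$.

Since $R^3=o(\delta^2)$ and $n^{-1/2}\le\delta^2$, equation (5) becomes
$$T-T_b=\tfrac12\theta\omega^2\lambda_n\Gamma_{\theta,\omega}+n^{-1/2}\xi_{n,b}+o_P(\delta^2).$$
Set $c_n=\lambda_n\Gamma_{\theta,\omega}/(2\delta^2)$ and use (2). By Lemma 3(2), $\|\varphi\|_\infty$ is bounded uniformly in $\theta$ and $\omega$, and hence so is $\mathbb E\xi_{n,b}^2$. ∎

**Proof of Proposition 9.** Under $P^\theta$, the law of $Z$ and the conditional laws of $X$ and of $Y$ given $Z$ are uniform. The joint density is not constant, so conditional independence fails. Lemma C.1 with $P$ uniform, $Q=P^\theta$, $\eta=\theta$ and $\varpi=C_0\theta^2$ gives
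$$I_m(P^\theta)=-\theta\Gamma+O(\theta^2).$$

Given $\mathcal G$, the pair $(X_{J_i},Y_i)$ has density $1-\theta\mathbf 1\{J_i=i\}g_1(x)g_2(y,Z_i)$. Two such pairs are independent unless their lists intersect, and each list meets at most $2^dK^2$ others. By Chebyshev's inequality and Lemma D.2(1,2), the surrogate empirical measure satisfies
$$Q(A)=P^{a_n\theta}(A)+o_P(1)\quad\text{for every box }A,\qquad a_n=\mathbb P(J_1=1).$$
Lemma D.1(2) gives $a_n\le1-c$. Pass to a subsequence along which $a_n\to a$. Approximation by a finite grid makes the convergence uniform over boxes.

As in the proof of Lemma C.1, the neighbor radii then converge uniformly to $r$, and the summands of $T_b$ to the continuous function $L$, both taken under $P^{a\theta}$. Thus $T_b\to I_m(P^{a\theta})$ in probability, and likewise $T\to I_m(P^\theta)$. The limit of $T-T_b$ is at most $-c\,\theta\Gamma+C\theta^2$, which is negative for small $\theta$. Hence $\hat p\to1$ in probability. ∎

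### C.3 Proofs of the Auxiliary Lemmas

#### C.3.1 Proof of Lemma C.1

Put $u=r_Q(w)-r(w)$. The hypotheses give $|F(w,r_Q(w))-m|\le2\eta$, so Lemma 3(1) yields $|u|\le C_0\eta$ for a suitable $C_0$. The shell between $B_S(w)$ and $B_S(w,r_Q(w))$ is a disjoint union of at most $2D$ boxes of volume at most $|u|$. Hence, by Lemma 3(1),
$$Q\big(B_S(w,r_Q(w))\big)=F_S(w)+F_S'(w)u+\nu(B_S(w))+O(e(w)),$$
where $e(w)=\eta^2+\varpi+\eta\mathbf 1\{w\in E_{C_0\eta}\}$.

For $S=xyz$, this gives $u=-\nu(B(w))/F'(w)+O(e(w))$. Expanding the logarithms, we obtain
$$\sum_Se_S\log Q\big(B_S(w,r_Q(w))\big)=L(w)+\int h(w,w')\,d\nu(w')+O(e(w)).$$
Integrate with respect to $Q=P+\nu$. ∎

#### C.3.2 Proof of Lemma C.2

*The terms $\nu_1$ and $\nu_3$.* The variable $n\nu_3(A)$ is a sum of i.i.d. centered terms, each bounded by $1$ and with variance at most $C\operatorname{vol}(A)$. Given $\mathcal G$, the variable $n\nu_1(A)$ is a sum of independent centered terms bounded by $2^dK$, with variance controlled by (4).

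Apply Bernstein's inequality first to $\nu_3$ and then to $\nu_1$, with a union bound over the boxes whose corners lie in $n^{-1}\mathbb Z^D$. With probability tending to one, all these boxes satisfy
$$|\nu_1(A)|+|\nu_3(A)|\le n^{o(1)}\Big(\sqrt{\operatorname{vol}(A)/n}+1/n\Big).\tag{6}$$
An arbitrary box differs from a grid box inside it by a subset of $2D$ grid slabs of width $1/n$. Each slab has mass at most $n^{-1+o(1)}$ under $P$, $Q^0$, $\bar Q$ and $Q$. Hence (6) holds for all boxes.

*The term $\nu_2$.* For $A=A_x\times A_y\times A_z$,
$$\nu_2(A)=\frac1n\sum_i\mathbf 1\{Z_i\in A_z\}\,v_A(Z_i)\cdot\Delta_i+O(R^2),\qquad v_A(z)=\int_{A_y}q\,dy\int_{A_x}\nabla_zp\,dx.$$
The fields $v_A$ are uniformly bounded and uniformly Lipschitz. Partition $[0,1]^d$ into cubes $I$ of side $s=1/\lceil n^{2\gamma}\rceil$. By (6), the cubes that meet $\partial A_z$ contain at most $Csn$ of the $Z_i$. Therefore
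$$\sup_A|\nu_2(A)|\le C\sum_I\Big\|\frac1n\sum_{Z_i\in I}\Delta_i\Big\|+CsR+CR^2.$$
By Lemma D.2(3), the sum is $O_P\big(n^{2d\gamma+o(1)}\delta(\delta+n^{-1/2})\big)$. Since $(2d+1)\gamma<\min(1/d,1/2)$, the right-hand side is $o_P(\delta n^{-\gamma})$. Together with (6), this gives the first hypothesis of Lemma C.1.

*Small boxes and radii.* If $\operatorname{vol}(A)\le C_0\eta_n$, then (3) and (6) give
$$|\nu(A)|\le\varpi_n':=n^{o(1)}\sqrt{\eta_n/n}+CR\eta_n=o(n^{-1/2}+\delta^2).$$
The open ball of radius $r_Q$ around a sample point contains at most $k$ points, and the closed ball contains at least $k+1$. Their difference is covered by $2D$ boxes of volume zero, so its $Q$-mass is at most $2D\varpi_n'$. This accounts for the ties caused by repeated donors.

The remaining hypotheses thus hold with $\varpi_n=2D\varpi_n'+C/n$, which is at most $\eta_n$ for large $n$. ∎

#### C.3.3 Proof of Lemma C.3

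Let $\tilde h$ be the symmetrization of $h$, and write $\langle\mu,\mu'\rangle=\iint\tilde h\,d\mu\,d\mu'$.

Given $\mathcal G$, we have $\nu_1=n^{-1}\sum_j\Xi_j$, with one signed measure $\Xi_j$ for each donor. These measures are independent and centered, with total variation at most $2^{d+1}K$. The variables $\langle\Xi_j,\Xi_{j'}\rangle$, $j<j'$, are therefore centered and uncorrelated. Adding the diagonal terms gives $\langle\nu_1,\nu_1\rangle=O_P(K^2/n)$. The same argument without conditioning gives $\langle\nu_3,\nu_3\rangle=O_P(1/n)$.

Put $H_l(w)=\int\tilde h(w,\cdot)\,d\nu_l$. By (3), $|H_2|\le CR$. Removing the $i$-th summand from $\nu_3$ changes $H_3$ by $O(1/n)$ and makes it independent of $Z_i$. Hence $\mathbb E\int H_3^2\,dQ^0\le C/n$. Now (3) and (4) yield
$$\langle\nu_1,\nu_3\rangle=O_P(\sqrt K/n),\qquad\langle\nu_1,\nu_2\rangle=O_P\big(R\sqrt{K/n}\big),\qquad\langle\nu_2,\nu_3\rangle=O_P(R/\sqrt n).$$
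These five terms are all $o_P(n^{-1/2})$.

Finally, $h(w,\cdot)$ is a bounded combination of four indicators of boxes. By (3) and Lemma C.2, $|\langle\nu_2,\nu_2\rangle|\le CR\,\delta n^{-\gamma}=o(\delta^2)$. ∎

#### C.3.4 Proof of Lemma C.4

Insert (1). The terms $\varphi_0$ and $\varphi_Y$ cancel, leaving
$$nV_b=\sum_j\Big[\varphi_X(X_j,Z_j)-\sum_{i:J_i^b=j}\varphi_X(X_j,Z_i)\Big]+\sum_i\Big[\varphi_{XY}(X_i,Y_i,Z_i)-\varphi_{XY}(X_{J_i^b},Y_i,Z_i)\Big].$$
Given $\mathcal G$, the terms of the first sum are independent. Given $\mathcal G$ and all $X_j$, the terms of the second sum are independent and centered. The two sums are thus conditionally uncorrelated, and $\mathbb E[V_b|\mathcal G]=\beta_b$. Moreover,
$$\mathbb E\xi_{n,b}^2\le C\|\varphi\|_\infty^2(1+\mathbb EN_1^2),$$
and $\mathbb EN_1^2$ is bounded by Lemma D.1(1).

*Covariances.* Let $s_X(z)$ and $s_{XY}(z)$ be the conditional second moments of $\varphi_X$ and $\varphi_{XY}$ given $Z=z$. By Lemma 3(4), the $j$-th term of the first sum equals
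$$(1-N_j^b)\varphi_X(X_j,Z_j)+O\big(K(\mathrm{osc}_R(Z_j)+R)\big).$$
In the second sum, the conditional law of $X_{J_i^b}$ is within $CR$ of $p(\cdot|Z_i)$ in total variation. Since $K^2R\to0$, we obtain
$$\begin{aligned}\operatorname{Cov}(\xi_{n,b},\xi_{n,b'}|\mathcal G)={}&\frac1n\sum_is_X(Z_i)(N_i^b-1)(N_i^{b'}-1)\\&+\frac1n\sum_is_{XY}(Z_i)\big[1-\mathbf 1\{J_i^b=i\}-\mathbf 1\{J_i^{b'}=i\}+\mathbf 1\{J_i^b=J_i^{b'}\}\big]+o_P(1).\end{aligned}$$
This converges in probability to the covariance of Theorem 6, by Lemma D.2(4) for fixed $K$ and by Lemma D.1(3) for $K\to\infty$.

*Normality.* Given $\mathcal G$, the $i$-th summand of any linear combination of the $nV_b$ is a bounded function of $Y_i$ and $(X_j)_{j\in\mathcal N_i}$. These summands have a dependency graph of degree at most $2^dK^2$.

We use the following bound of Janson (1988). For a sum of $n$ variables bounded by one, with a dependency graph of degree at most $g$, the cumulant of order $l$ is at most $C_l\,n(g+1)^{l-1}$ in absolute value.

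After division by $\sqrt n$, all conditional cumulants of order $l\ge3$ therefore tend to zero. Apply the method of moments along subsequences on which the conditional covariances converge almost surely. The Cramér–Wold device then completes the proof. ∎

## Appendix D. Some Properties of the Donor Scheme

This appendix uses only Setting 1 and the assumption that the $Z_i$ have a positive Lipschitz density $f$. We realize the visiting order by i.i.d. uniform times $\tau_i\in[0,1]$. The shuffle of $\mathcal N_i$ is an independent permutation of the distance ranks. Put $\deg_j=\#\{i:j\in\mathcal N_i\}$.

### D.1 Degrees and Usage Counts

**Lemma D.1.**

1. *Almost surely $N_j\le\deg_j\le2^dK$. Moreover, $\mathbb EN_1^4\le C$, with $C$ depending only on $d$.*
2. *$\mathbb P(\|\Delta_1\|\ge c\delta)\ge c$.*
3. *If $K\to\infty$, then $\mathbb P(J_1=1)$, $\mathbb P(J_1^b=J_1^{b'})$ for $b\ne b'$, and $\mathbb E(N_1-1)^2$ tend to zero.*

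**Proof.** *Part 1.* If $z,z'$ lie in the same open orthant and $\|z\|\le\|z'\|$, then $\|z-z'\|<\|z'\|$. Hence each orthant at $Z_j$ contains at most $K-1$ points whose list includes $j$. This bounds $\deg_j$.

An index is reused only as the last entry of a list. Given the $Z_i$, the variable $N_j-1$ is therefore at most a binomial variable with parameters $\deg_j$ and $1/K$. This bounds the fourth moment.

*Part 2.* Let $\chi_j(t)$ indicate that $j$ is unused at time $t$, and put $u_i(t)=K^{-1}\sum_{j\in\mathcal N_i}\chi_j(t)$. The expected number of used indices at time $t$ is at most $nt$. By part 1 and exchangeability, $\mathbb E(1-u_1(t))\le2^dt$.

An unvisited index is visited at rate $1/(1-t)$. For $t\le1/2$, the probability that $\tau_1\le t$ and the first entry of $\mathcal N_1$ is already used is thus at most
$$\int_0^t\frac{2^ds}{1-s}\,ds\le2^dt^2.$$
The expected number of entries of $\mathcal N_1$ at distance at least $c\delta$ from $Z_1$ is at least $K-1-\|f\|_\infty(2c)^dK$. For small $c$ this is at least $K/4$. Hence $\mathbb P(\|\Delta_1\|\ge c\delta)\ge t/4-2^dt^2$. Take $t=2^{-d-3}$.

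*Part 3.* We first show that $\mathbb E|\deg_1/K-1|\to0$. Condition on an interior value $Z_1=z$, fix $\epsilon\in(0,1)$, and choose $\varrho$ with $nf(z)(2\varrho)^d=(1-\epsilon)K$. The ball of radius $\varrho$ around $z$ contains $(1-\epsilon+o_P(1))K$ points.

Each of these points lists index $1$, unless its own ball of radius $\varrho$ contains more than $K$ points. By Chebyshev's inequality, this exception has conditional probability $o(1)$, uniformly in the point. Thus $\deg_1/K\ge1-\epsilon-o_P(1)$. Since $\mathbb E\deg_1=K$, the claim follows.

Next we use a fluid limit in the spirit of Wormald (1995). A visited index chooses uniformly among its unused entries, if it has any. Hence $1-u_i(t)-\int_0^tH_i(s)\,ds$ is a martingale, where
$$H_i(s)=\frac1K\sum_{j\in\mathcal N_i:\,\chi_j(s)=1}\ \sum_{l:\,j\in\mathcal N_l}\frac{\mathbf 1\{\tau_l>s\}}{(1-s)Ku_l(s)}.$$
This martingale has at most $K$ jumps, each of size $1/K$, so its second moment is at most $1/K$.

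Replace $u_l(s)$ by $1-s$ in the denominators. By part 1, the absolute changes of the $H_i(s)$ add up to at most
$$\frac{2^d}{1-s}\sum_{l:\,u_l(s)>0}u_l(s)\Big|\frac1{u_l(s)}-\frac1{1-s}\Big|\le\frac{2^d}{(1-s)^2}\sum_l|u_l(s)-(1-s)|.$$
After the replacement, $H_i(s)$ becomes
$$\frac1{(1-s)K}\sum_{j\in\mathcal N_i}\chi_j(s)\,\vartheta_j(s),\qquad \vartheta_j(s)=\frac{\#\{l:j\in\mathcal N_l,\ \tau_l>s\}}{(1-s)K}.$$
Given the $Z_i$, the numerator of $\vartheta_j(s)$ is binomial with parameters $\deg_j$ and $1-s$. Hence $\mathbb E|\vartheta_1(s)-1|\to0$, uniformly for $s\le t_0<1$. Replacing $\vartheta_j$ by $1$ costs at most $2^d\sum_j|\vartheta_j-1|/(1-s)$ in total, and leaves $u_i(s)/(1-s)$.

By exchangeability, $e(t)=\mathbb E|u_1(t)-(1-t)|$ therefore satisfies
$$e(t)\le o(1)+C(t_0)\int_0^te(s)\,ds,\qquad t\le t_0.$$
Gronwall's inequality gives $\sup_{t\le t_0}e(t)\to0$.

Let $U$ be the number of unused entries that index $1$ finds when it is visited. Then
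$$\mathbb P(U\le\sqrt K)\le1-t_0+\int_0^{t_0}\frac{\mathbb P(u_1(s)\le K^{-1/2})}{1-s}\,ds.$$
Since $t_0<1$ is arbitrary, $\mathbb P(U\le\sqrt K)\to0$.

On $\{U>\sqrt K\}$, any prescribed index is chosen with conditional probability at most $K^{-1/2}$. This proves the first two claims. Finally, $\mathbb E|N_1-1|=2\,\mathbb P(U=0)\to0$, and the fourth moment bound gives the third. ∎

### D.2 Locality

Given $R$, run the scheme only on the points within distance $R$ of $Z_i$, keeping their times and shuffles. Let $\tilde\Delta_i^b$ and $\tilde N_i^b$ be the resulting displacement and usage count of $i$.

**Lemma D.2.** *There is $R=n^{o(1)}\delta$ with the following properties.*

1. *With probability tending to one, $\tilde\Delta_i^b=\Delta_i^b$ and $\tilde N_i^b=N_i^b$ for all $i$ and $b$.*
2. *If $\upsilon_i$ is a function of $(Z_i,(\tilde\Delta_i^b,\tilde N_i^b)_b)$ bounded by one, then $\operatorname{Var}(n^{-1}\sum_i\upsilon_i)\le n^{-1+o(1)}$.*
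3. *Uniformly over measurable vector fields $v$ bounded by one,*
$$\mathbb E\Big|\frac1n\sum_iv(Z_i)\cdot\tilde\Delta_i\Big|\le n^{o(1)}\delta(\delta+n^{-1/2}).$$
4. *For fixed $K$, the limits $\kappa_1,\dots,\kappa_4$ exist. Let $\upsilon_i$ be one of $\mathbf 1\{J_i=i\}$, $\mathbf 1\{J_i^b=J_i^{b'}\}$, $(N_i-1)^2$ and $(N_i^b-1)(N_i^{b'}-1)$, with $b\ne b'$. For bounded measurable $s$, the average $n^{-1}\sum_is(Z_i)\upsilon_i$ converges in probability to $\mathbb Es(Z_1)$ times the corresponding constant.*

**Proof.** *Part 1.* We use decreasing chains, as in the theory of random sequential packing (Penrose and Yukich, 2002). Put
$$\bar\delta=\delta(\log n)^{2/d},\qquad\ell=\big\lceil e^2\,n\|f\|_\infty(4\bar\delta)^d\big\rceil,\qquad R=(2\ell+1)\bar\delta.$$
By a Chernoff bound on a grid, every cube of side $\bar\delta$ in $[0,1]^d$ contains at least $K$ points, except with superpolynomially small probability. All lists, in the full run and in the restricted runs, then have radius at most $\bar\delta$.

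A *chain* is a sequence of $\ell+1$ points with decreasing times and consecutive distances at most $2\bar\delta$. The expected number of chains is at most
$$n\big(n\|f\|_\infty(4\bar\delta)^d\big)^\ell/\ell!\le ne^{-\ell},$$
which is also superpolynomially small.

Suppose that the full run and the run restricted around $Z_i$ give different donors to a point $l$ with $\|Z_l-Z_i\|\le R-2\bar\delta$. The list of $l$ is the same in both runs, so one of its entries was used earlier in exactly one of them. The point that used it has an earlier time, lies within $2\bar\delta$ of $Z_l$, and again has different donors in the two runs.

A disagreement within $\bar\delta$ of $Z_i$ would thus produce a chain. Since $\Delta_i$ and $N_i$ depend only on the donors of the points within $\bar\delta$ of $Z_i$, part 1 follows.

*Part 2.* Resampling one point, with its times and shuffles, changes only the $\upsilon_i$ of points within $R$ of its old or new position. The number of these points has second moment at most $C(1+nR^d)^2=n^{o(1)}$. Apply the Efron–Stein inequality.

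*Part 3.* Condition on $Z_1=z\in[R,1-R]^d$. Compare the other points within $R$ of $z$ with a homogeneous Poisson process of intensity $nf(z)$ on that cube. By the Poisson approximation of the binomial law and the Lipschitz property of $f$, the total variation distance is at most
$$C(nR^{2d}+nR^{d+1}+R^d)\le n^{o(1)}\delta.$$
For the Poisson process, $\tilde\Delta_1$ has mean zero by reflection about $z$. Moreover, $\|\tilde\Delta_1\|\le R$, and the excluded $z$ have probability $O(R)$. The average therefore has mean at most $n^{o(1)}\delta^2$ in absolute value. Part 2 bounds its standard deviation by $n^{-1/2+o(1)}R$.

*Part 4.* Apply the argument of part 1 to the unit rate Poisson process, with $\bar\delta^d=K\log^2t$. For $t\le t'\le2t$, the runs on $[-t,t]^d$ and $[-t',t']^d$ give the origin the same donor and usage count, except with probability $O(1/t)$. The four variables are bounded, so summing over dyadic $t$ shows that their expectations converge.

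The scheme is scale invariant, and $R(nf(z))^{1/d}\to\infty$. The Poisson approximation in part 3 thus gives convergence of the means of the localized averages. Parts 1 and 2 give convergence in probability. ∎

Part 4 and Lemma D.1(2) show that $\kappa_1\le1-c$. Suppose that one of the four constants did not tend to zero as $K\to\infty$. Letting $K_n\to\infty$ sufficiently slowly through the offending values would then contradict Lemma D.1(3). This proves the claims of Section 2.1.3.
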